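\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bC}{\mathbb C}
\newcommand{\DD}{\mathfrak D}
\newcommand{\mg}{\mathfrak g}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mh}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\Vir}{\mathfrak{Vir}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Restricted modules over the Heisenberg-Virasoro algebras]
{A short proof of the classification of simple restricted modules over the Heisenberg-Virasoro algebras}
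\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan, Yao and Zhao classified the simple restricted modules of nonzero level over the mirror Heisenberg-Virasoro algebra $\DD$ and the twisted Heisenberg-Virasoro algebra $\bar\DD$. We give a short proof of their classification, with all of its cases, treating the two algebras together. The proof rests on two elementary lemmas on linear independence. It needs neither leading terms for a total order on monomials nor the structure theory of Verma modules.
\end{abstract}

\subjclass[2020]{17B10, 17B65, 17B68, 17B69}
\keywords{Virasoro algebra, Heisenberg-Virasoro algebra, restricted module, induced module, tensor product module}
\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

We write $\bZ$, $\bN$, $\bZ_+$ and $\bC$ for the integers, the non-negative integers, the positive integers and the complex numbers. The ground field is $\bC$, and $\UU(\mathcal G)$ is the enveloping algebra of a Lie algebra $\mathcal G$.

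The twisted Heisenberg-Virasoro algebra $\bar\DD$ and the mirror Heisenberg-Virasoro algebra $\DD$ are both built from the Virasoro algebra $\Vir$ and a Heisenberg algebra $\mh$. The generators of $\mh$ are indexed by $\bZ$ in the first case and by $\frac12+\bZ$ in the second (see Definition \ref{def}).

\subsection{Restricted modules}
A module is restricted, or smooth, if each of its vectors is killed by all elements of sufficiently high degree. Mazorchuk and Zhao \cite{MZ} classified the simple restricted $\Vir$-modules. Modules of level zero over $\bar\DD$ and $\DD$ were studied in \cite{CG,LPXZ1}. At nonzero level, the simple highest weight $\bar\DD$-modules are tensor products of a $\Vir$-module and an $\mh$-module \cite{ACKP}. L\"u and Zhao \cite{LZ} extended this to all simple restricted modules that contain a simple $\mh$-submodule. The full classification at nonzero level is due to Tan, Yao and Zhao \cite{TYZ}, and their method was adapted to the superconformal current algebra in \cite{LPXZ2}.

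\subsection{Main results}
We reprove the following two theorems of \cite{TYZ}. The notation is explained in Section \ref{prelim}.

\medskip
\noindent{\bf Main theorem A} (Theorem \ref{thmA}).
{\it Every simple restricted $\DD$-module of nonzero level is isomorphic to one of the following:
\begin{enumerate}[\rm(i)]
\item $H^{\DD}$, for a simple restricted $\mh$-module $H$;
\item $\Ind_{\DD^{(0,-n)}}^{\DD}V$, for some $n\in\bZ_+$ and a simple restricted $\DD^{(0,-n)}$-module $V$;
\item $U^{\DD}\otimes H^{\DD}$, for simple restricted modules $U$ over $\Vir$ and $H$ over $\mh$.
\end{enumerate}}

\medskip
\noindent{\bf Main theorem B} (Theorem \ref{thmB}).
{\it Every simple restricted $\bar\DD$-module of nonzero level is isomorphic to one of the following:
\begin{enumerate}[\rm(i)]
\item $H(z)^{\bar\DD}$, for some $z\in\bC$ and a simple restricted $\mh$-module $H$;
\item $\Ind_{\bar\DD^{(0,-n)}}^{\bar\DD}V$, for some $n\in\bZ_+$ and a simple restricted $\bar\DD^{(0,-n)}$-module $V$;
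\item $U^{\bar\DD}\otimes H(z)^{\bar\DD}$, for some $z\in\bC$ and simple restricted modules $U$ over $\Vir$ and $H$ over $\mh$.
\end{enumerate}}
\medskip

We prove them in the detailed form of \cite[Theorems 4.13 and 5.8]{TYZ}, in which numerical invariants of the module decide the case and identify the inducing module.

\subsection{Relation to the earlier proof}
We keep from \cite{TYZ} the invariants and the use of the coset Virasoro operators $d_i'=d_i-L_i$ (compare \cite{GKO}). The proof in \cite{TYZ} has three substantial further ingredients, which we replace as follows.

\begin{enumerate}[(1)]
\item The first is a simplicity criterion for induced $\DD$-modules, proved by a long analysis of leading terms for two total orders \cite[Section 3]{TYZ}. We do not need it. A local nilpotence argument shows that the cases it was meant for are already among those covered by the coset operators (Lemma \ref{compare}). The inducing subalgebra is then reduced one dimension at a time, by a lemma about a single commutator (Proposition \ref{descent}).

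\item The second is the description \cite{FF} of the maximal submodule of a Verma module by two singular vectors, used in \cite[Lemma 4.8 and Propositions 4.9, 4.12, 5.7]{TYZ}. We use instead the fact that the lowest eigenspace of $d_0'$ is a simple $\mh$-module (Proposition \ref{low}).

\item The third consists of two results on induced $\Vir$-modules: the proof of \cite[Theorem 1]{MZ}, and \cite[Lemma 4.10]{TYZ}, which relies on the existence of simple Verma modules. We prove what is needed from both by one short computation (Lemma \ref{vir}). The idea of lowering the weight with $d_{k+i}$ comes from \cite{MZ}.
\end{enumerate}

The only results used without proof are the PBW Theorem and the classical commutation relations of the oscillator operators $L_i$.

\subsection{Organization of the paper}
Section \ref{prelim} fixes notation. Section \ref{induced} contains the two lemmas on linear independence and a criterion for a submodule to be induced. Section \ref{class} gives the classification for both algebras at once. Section \ref{mirror} derives the finer list of cases for $\DD$.

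\section{Notations and preliminaries}\label{prelim}

\begin{defi}\label{def}
Let $I=\bZ$ or $I=\frac12+\bZ$. The Lie algebra $\mg$ has a basis consisting of $d_i$ $(i\in\bZ)$, $h_s$ $(s\in I)$ and central elements ${\bf c},{\bf z},{\bf l}$, with
\begin{align*}
[d_i,d_j]&=(i-j)d_{i+j}+\delta_{i+j,0}\tfrac{i^3-i}{12}\,{\bf c},\\
[d_i,h_s]&=-sh_{i+s}+\delta_{i+s,0}(i^2+i)\,{\bf z},\\
[h_s,h_t]&=s\,\delta_{s+t,0}\,{\bf l}.
\end{align*}
For $I=\bZ$ this is the {\bf twisted Heisenberg-Virasoro algebra} $\bar\DD$, in which $h_0$ is also central. For $I=\frac12+\bZ$ we omit ${\bf z}$ and obtain the {\bf mirror Heisenberg-Virasoro algebra} $\DD$.
\end{defi}

We use the subalgebras
\begin{gather*}
\Vir=\operatorname{span}\{{\bf c},d_i:i\in\bZ\},\qquad \mh=\operatorname{span}\{{\bf l},h_s:s\in I\},\\
\Vir_+=\operatorname{span}\{{\bf c},d_i:i\ge0\},\qquad \Vir_-=\operatorname{span}\{d_i:i<0\},\\
\pp_s=\operatorname{span}\{{\bf c},{\bf z},{\bf l},d_i,h_t:i\ge0,\ t\ge s\}\quad(s\in I).
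\end{gather*}
For $n\in\bZ$ we write $\DD^{(0,n)}=\pp_{n+\frac12}$ and $\bar\DD^{(0,n)}=\pp_n$, as in \cite{TYZ}.

\begin{defi}
A module over $\mg$, or over one of these subalgebras, is {\bf restricted} if each vector is killed by the $d_i$ and $h_s$ with sufficiently large indices. We say that a $\mg$-module has {\bf level} $\ell$ if ${\bf c},{\bf z},{\bf l}$ act by scalars $c,z,\ell$. For $\DD$ we put $z=0$. Throughout, $\ell\neq0$.
\end{defi}

We use Dixmier's form of Schur's lemma: every endomorphism of a simple module over a Lie algebra of countable dimension is a scalar. (Otherwise the module, which has countable dimension, would be a vector space over the field $\bC(t)$.) In particular, central elements act by scalars on simple modules.

On a restricted $\mh$-module on which ${\bf l}$ acts as $\ell$, define the oscillator operators
$$
L_i=\frac1{2\ell}\sum_{s+t=i}{:}h_sh_t{:}\;+\;
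\begin{cases}\frac{(i+1)z}{\ell}\,h_i,& I=\bZ,\\[2pt] \frac1{16}\,\delta_{i,0},& I=\frac12+\bZ,\end{cases}
$$
where the normal order puts the factor with the larger index on the right. With $c_0=1-12z^2/\ell$, they satisfy
\begin{equation}\label{osc}
\begin{aligned}
[L_i,h_s]&=-sh_{i+s}+\delta_{i+s,0}(i^2+i)z,\\
[L_i,L_j]&=(i-j)L_{i+j}+\delta_{i+j,0}\tfrac{i^3-i}{12}\,c_0;
\end{aligned}
\end{equation}
see \cite[Sections 8.7 and 9.4]{FLM} and, up to sign conventions, \cite[Theorem 10]{LZ}. Hence such an $\mh$-module $H$ becomes a $\mg$-module $H^{\mg}$ under $d_i\mapsto L_i$, ${\bf c}\mapsto c_0$, ${\bf z}\mapsto z$. For $\mg=\bar\DD$ it is denoted by $H(z)^{\bar\DD}$. A $\Vir$-module $U$ becomes a $\mg$-module $U^{\mg}$ by letting $\mh$ and ${\bf z}$ act as zero.

Let $X$ be a restricted $\mg$-module of level $\ell$, and put $d_i'=d_i-L_i$. By \eqref{osc}, $d_i'$ commutes with $\mh$, and therefore with every $L_j$. So $[d_i',d_j']=[d_i,d_j]-[L_i,L_j]$, and the $d_i'$ define an action of a second copy $\Vir'$ of the Virasoro algebra, with central charge $c-c_0$. We write $\Vir'_\pm$ for its subalgebras corresponding to $\Vir_\pm$. Since $d_i=d_i'+L_i$, the actions of $\mg$ and of $\Vir'\oplus\mh$ on $X$ have the same submodules and the same endomorphisms.

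For $a\in I$ put
$$X_a=\{v\in X: h_sv=0\text{ for all }s>a\}.$$

\begin{lem}\label{Xa}
Let $a>0$.
\begin{enumerate}[\rm(i)]
\item $X_a$ is stable under $\Vir'$ and under $h_s$ for $s\ge-a$.
\item On $X_a$ we have $L_i=0$ for $i>2a$, and $L_{2a}=\frac1{2\ell}h_a^2$.
\item A subspace of $X_a$ is a $\pp_{-a}$-submodule if and only if it is stable under all $d_i'$ with $i\ge0$ and all $h_s$ with $s\ge-a$.
\end{enumerate}
\end{lem}

\begin{proof}
The operators in (i) commute with $h_t$ for $t>a$. Let $i\geq0$. A term $h_sh_t$ of $L_i$ with $s\le t$ kills $X_a$ unless $t\le a$, and then $s=i-t\ge-a$. The term $h_i$ kills $X_a$ unless $i\le a$. This gives (ii). It also shows that $L_i$ acts on $X_a$ as a polynomial in the $h_s$ with $|s|\le a$, which gives (iii).
\end{proof}

The next lemma is standard; compare \cite[Theorem 12]{LZ}.

\begin{lem}\label{tensor}
If a simple restricted $\mg$-module $S$ of level $\ell$ contains a simple $\mh$-submodule $H$, then $S\cong U^{\mg}\otimes H^{\mg}$ for a simple restricted $\Vir$-module $U$.
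\end{lem}

\begin{proof}
As an $\mh$-module, $S=\UU(\Vir')H$ is a sum, hence a direct sum, of copies of $H$. Put $U=\Hom_{\mh}(H,S)$. Since $\End_{\mh}H=\bC$, the evaluation map $U\otimes H\to S$ is bijective. Make $U$ a $\Vir$-module by $d_i\cdot\varphi=d_i'\circ\varphi$. Then $d_i=d_i'+L_i$ acts on $U\otimes H$ as $d_i\otimes1+1\otimes L_i$, so $S\cong U^{\mg}\otimes H^{\mg}$. The module $U$ is simple because $S$ is. It is restricted because each $\varphi$ is determined by its value at one nonzero vector, and $d_i'$ kills this value for large $i$.
\end{proof}

\section{Induced modules over the Heisenberg-Virasoro algebras}\label{induced}

In this section we prove the following criterion.

\begin{theo}\label{ind}
Let $X$ be a restricted $\mg$-module of level $\ell$, let $0<a\in I$, and let $V\subseteq X_a$ be a $\pp_{-a}$-submodule. Suppose that, for some $k\in\bZ_+$, the operator $d_k'$ is injective on $V$ and $d_i'V=0$ for all $i>k$. Then the natural map $\Ind_{\pp_{-a}}^{\mg}V\to X$ is injective.
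\end{theo}

We need two lemmas. The first is a small variation on the usual proof that the Fock module is simple.

\begin{lem}\label{one}
Let $x,y$ be operators on a vector space $X$, let $t=[x,y]$, and suppose that $[t,y]$ is a scalar. Let $V\subseteq\ker x$ be a subspace that $t$ maps injectively into itself. Then the map $\bC[y]\otimes V\to X$ is injective.
\end{lem}

\begin{proof}
For $v\in V$ we have $xy^jv=jy^{j-1}tv+\binom j2[t,y]\,y^{j-2}v$. Suppose that $\sum_{j=0}^qy^jv_j=0$ with $v_j\in V$, $v_q\ne0$ and $q$ minimal. Then $q>0$. Applying $x$ gives a relation of degree $q-1$ with top coefficient $q\,tv_q\neq0$, a contradiction.
\end{proof}

\begin{cor}\label{heis}
Let $X$ be a restricted $\mg$-module of level $\ell$, let $0<a\in I$, and put $A=\bC[h_{-s}:s>a]$. Then the map $A\otimes X_a\to X$ is injective.
\end{cor}

\begin{proof}
For $s>a$, Lemma \ref{one} with $x=h_s$ and $y=h_{-s}$ shows that the map $\bC[h_{-s}]\otimes X_{s-1}\to X_s$ is injective. Apply this for $s=a+1,a+2,\dots$ in turn.
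\end{proof}

\begin{lem}\label{vir}
Let $X$ be a $\Vir$-module on which ${\bf c}$ acts by a scalar. Let $k\in\bN$, and let $V\subseteq X$ be a $\Vir_+$-submodule with $d_iV=0$ for all $i>k$.
\begin{enumerate}[\rm(i)]
\item $d_{k+1}$ acts locally nilpotently on $\UU(\Vir_-)V$.
\item Suppose that $k\ge1$ and $d_k$ is injective on $V$, or that $k=0$ and $d_0$ has no eigenvector in $V$. Then the map $\UU(\Vir_-)\otimes V\to X$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
We work in $P=\Ind_{\Vir_+}^{\Vir}V=\UU(\Vir_-)\otimes V$. For a partition $\mu=(\mu_1\ge\dots\ge\mu_q)$ put $|\mu|=\sum_j\mu_j$ and $d_{-\mu}=d_{-\mu_1}\cdots d_{-\mu_q}$. Then $P=\bigoplus_{w\ge0}P_w$, where $P_w=\bigoplus_{|\mu|=w}d_{-\mu}\otimes V$.

Let $i\ge1$ and $v\in V$. Moving $d_{k+i}$ to the right gives
\begin{equation}\label{move}
d_{k+i}\,d_{-\mu}\otimes v=\sum_{J\subseteq\{1,\dots,q\}}d_{-(\mu\setminus J)}\,b_J\otimes v .
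\end{equation}
Here $\mu\setminus J$ is $\mu$ with the parts indexed by $J$ removed, and $b_J$ is the iterated bracket of $d_{k+i}$ with the $d_{-\mu_j}$, $j\in J$. Put $\sigma=\sum_{j\in J}\mu_j$. Then $b_J$ is a multiple of $d_{k+i-\sigma}$, plus a multiple of ${\bf c}$ if $\sigma=k+i$. So the $J$-th term of \eqref{move} vanishes if $\sigma<i$, and otherwise lies in $P_{|\mu|-\min(\sigma,\,k+i)}$. Hence
\begin{equation}\label{lower}
d_{k+i}P_w\subseteq\bigoplus_{u\le w-i}P_u ,
\end{equation}
which proves (i).

To prove (ii), suppose that $f=\sum_\mu d_{-\mu}\otimes v_\mu$ is a nonzero element of the kernel of $P\to X$, chosen with $w=\max\{|\mu|:v_\mu\ne0\}$ minimal. Then $w>0$. Put
$$
E=\begin{cases}0,&k\ge1,\\ \operatorname{span}\{v_\mu:|\mu|=w\},&k=0,\end{cases}
\qquad
\Lambda=\{\mu:|\mu|=w,\ d_kv_\mu\notin E\}.
$$
The set $\Lambda$ is nonempty. For $k\ge1$ this holds because $d_k$ is injective. For $k=0$ it holds because the nonzero finite-dimensional space $E$ contains no eigenvector of $d_0$, and so is not $d_0$-stable. Let $i$ be the smallest part occurring in any member of $\Lambda$.

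We compute the $P_{w-i}$-component of $d_{k+i}f$ modulo $\UU(\Vir_-)\otimes E$. By \eqref{lower}, only partitions with $|\mu|=w$ contribute. The terms of \eqref{move} with $\sigma>i$, and the terms involving ${\bf c}$, do not contribute: they lie in $\bigoplus_{u<w-i}P_u$ if $k\ge1$, and in $\UU(\Vir_-)\otimes E$ if $k=0$. What remains of a term with $\sigma=i$ is a multiple of $d_{-(\mu\setminus J)}\otimes d_kv_\mu$, which contributes only if $\mu\in\Lambda$. In that case the choice of $i$ forces $J$ to consist of a single part equal to $i$. So the component is
$$
(k+2i)\sum_{\mu\in\Lambda,\ e_\mu>0}e_\mu\,d_{-(\mu\setminus i)}\otimes d_kv_\mu ,
$$
where $e_\mu$ is the multiplicity of $i$ in $\mu$, and $\mu\setminus i$ is $\mu$ with one part $i$ removed. The partitions $\mu\setminus i$ are distinct and $d_kv_\mu\notin E$, so this sum is nonzero modulo $\UU(\Vir_-)\otimes E$. Thus $d_{k+i}f$ is a nonzero element of the kernel. By \eqref{lower}, this contradicts the minimality of $w$.
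\end{proof}

\begin{proof}[Proof of Theorem \ref{ind}]
The module $Q=\Ind_{\pp_{-a}}^{\mg}V$ is restricted of level $\ell$, so $\Vir'\oplus\mh$ acts on it, compatibly with the map $Q\to X$. By Lemma \ref{Xa}(iii), the generating subspace $V\subseteq Q_a$ is stable under $\Vir'_+$ and under $h_s$ for $s\ge-a$. With $A$ as in Corollary \ref{heis}, the PBW Theorem for $\Vir'\oplus\mh$ now shows that the first map in
$$A\otimes\UU(\Vir'_-)\otimes V\longrightarrow Q\longrightarrow X$$
is surjective. The composite can also be written as
$$A\otimes\UU(\Vir'_-)\otimes V\longrightarrow A\otimes X_a\longrightarrow X.$$
It is injective by Lemma \ref{vir}(ii), applied to the $\Vir'$-module $X_a$, and by Corollary \ref{heis}. Hence $Q\to X$ is injective.
\end{proof}

\section{Simple restricted modules with nonzero level}\label{class}

Let $S$ be a simple restricted $\mg$-module of level $\ell\neq0$. We have $S_s\ne0$ for large $s$. We have $S_s=0$ for $s<-1$, because $[h_t,h_{-t}]=t\ell$. So we may define
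$$a=\min\{s\in I:S_s\neq0\},\qquad W=S_a.$$
By minimality, $h_a$ is injective on $W$.

When $a>0$ we also define
\begin{gather*}
Y(p)=\{w\in W:d_i'w=0\text{ for all }i\ge p\},\qquad r_S=\inf\{p\in\bZ:Y(p)\ne0\},\\
K_0=Y(r_S),\qquad K=\UU(\mh)K_0 .
\end{gather*}
Note that $Y(p)\ne0$ for large $p$. The $d_i'$ with $i\ge-2$ generate $\Vir'$, so $\Vir'$ kills $Y(-2)$. Hence either $r_S\ge-1$ or $r_S=-\infty$, and in the latter case $K_0$ means $Y(-2)$.

\begin{pro}\label{fock}
If $a\le0$ and $0\ne v\in W$, then $H=\UU(\mh)v$ is a simple $\mh$-module, and $S\cong U^{\mg}\otimes H^{\mg}$ for a simple restricted $\Vir$-module $U$.
\end{pro}

\begin{proof}
The vector $v$ is killed by all $h_s$ with $s>0$, and $h_0$, if present, acts by a scalar. So $H$ is a quotient of the Fock module $\bC[h_{-s}:s>0]$. On this module $h_s$ acts as $s\ell\,\partial/\partial h_{-s}$ for $s>0$, so it is simple. Now apply Lemma \ref{tensor}.
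\end{proof}

\begin{pro}\label{low}
If $a>0$ and $r_S\le1$, then $K$ is a simple $\mh$-module, and $S\cong U^{\mg}\otimes K^{\mg}$ for a simple restricted $\Vir$-module $U$. If $r_S=-\infty$, then $S=K^{\mg}$.
\end{pro}

\begin{proof}
Let $N=\{v\in S:d_i'v=0\text{ for all }i\ge1\}$. This is a module over $\Vir'_+\oplus\mh$, and it contains $K\ne0$. Since $S$ is simple,
\begin{equation}\label{gen}
S=\UU(\Vir'_-)N'\quad\text{for every nonzero $(\Vir'_+\oplus\mh)$-submodule $N'$ of $N$.}
\end{equation}

We first show, by the Schur lemma argument of \cite[Proposition 4.11]{TYZ}, that $d_0'$ has an eigenvector in $N$. If not, then \eqref{gen} and Lemma \ref{vir}(ii) with $k=0$ give $S=\Ind_{\Vir'_+\oplus\mh}^{\Vir'\oplus\mh}N$. The operator $d_0'|_N$ commutes with the action of $\Vir'_+\oplus\mh$ on $N$, so it extends to an endomorphism of $S$. This endomorphism is a scalar, a contradiction.

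Let $\lambda$ be any eigenvalue of $d_0'$ on $N$, and let $N'$ be any nonzero $\mh$-submodule of the corresponding eigenspace in $N$. By \eqref{gen} and $[d_0',d_{-j}']=jd_{-j}'$, the operator $d_0'$ is diagonalizable on $S$, its eigenvalues lie in $\lambda+\bN$, and its $\lambda$-eigenspace is exactly $N'$. So $\lambda$ is the lowest eigenvalue on $S$, and is therefore the only eigenvalue on $N$. It follows that $N=N'$. As $N'$ was arbitrary, $N$ is a simple $\mh$-module, and $K=N$. Now apply Lemma \ref{tensor}.

If $r_S=-\infty$, then $\Vir'$ kills $K$. So $K$ is a $\mg$-submodule on which $d_i=L_i$, and $S=K^{\mg}$.
\end{proof}

\begin{pro}\label{high}
If $a>0$ and $r_S\ge2$, then $K_0$ is a simple restricted $\pp_{-a}$-module and $S\cong\Ind_{\pp_{-a}}^{\mg}K_0$.
\end{pro}

\begin{proof}
The space $K_0=Y(r_S)$ is stable under $\Vir'_+$ and under $h_s$ for $s\ge-a$. By Lemma \ref{Xa}(iii) it is a $\pp_{-a}$-module. The operator $d'_{r_S-1}$ is injective on $K_0$, because $Y(r_S-1)=0$. By Theorem \ref{ind} with $k=r_S-1$, the map $\Ind_{\pp_{-a}}^{\mg}K_0\to S$ is injective, and it is surjective because $S$ is simple. By the PBW Theorem, a proper nonzero submodule of $K_0$ would induce a proper nonzero submodule of $S$. So $K_0$ is simple.
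\end{proof}

The three propositions cover all possibilities, and they already prove Main theorems A and B as stated in the introduction. For $\bar\DD$ they give the detailed form as well. The invariant used there in \cite{TYZ} is $n_S=a+1\in\bN$.

\begin{theo}\label{thmB}
Let $S$ be a simple restricted $\bar\DD$-module of level $\ell\ne0$, on which ${\bf z}$ acts as $z$. If $n_S=0$ or $1$, then $S\cong U^{\bar\DD}\otimes H(z)^{\bar\DD}$. If $n_S\ge2$, then
$$
S\cong\begin{cases}
K(z)^{\bar\DD},& r_S=-\infty,\\[2pt]
U^{\bar\DD}\otimes K(z)^{\bar\DD},& -1\le r_S\le1,\\[2pt]
\Ind_{\bar\DD^{(0,-(n_S-1))}}^{\bar\DD}K_0,& r_S\ge2.
\end{cases}
$$
Each of the modules $U$, $H$, $K$, $K_0$ is simple and restricted in the cases where it appears, over $\Vir$, $\mh$, $\mh$ and $\bar\DD^{(0,-(n_S-1))}$ respectively.
\end{theo}

\begin{proof}
Combine Propositions \ref{fock}, \ref{low} and \ref{high}.
\end{proof}

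\section{Simple restricted $\DD$-modules}\label{mirror}

Now let $\mg=\DD$, keep the notation of Section \ref{class}, and put $n=n_S=a+\frac12\in\bN$. For $n>0$, the cases in \cite{TYZ} are expressed through the operators $d_i$ rather than $d_i'$, using
\begin{gather*}
U(p)=\{w\in W:d_iw=0\text{ for all }i\ge p\},\\
m=m_S=\min\{p\in\bZ:U(p)\ne0\},\qquad U_0=U(m).
\end{gather*}
Here $m\ge0$, since $[d_{-1},h_{a+1}]=-(a+1)h_a$ is injective on $W$.

\begin{lem}\label{compare}
Assume that $n>0$.
\begin{enumerate}[\rm(i)]
\item $U(p)=Y(p)$ for $p\ge2n$.
\item For $1\le p\le2n$, the space $U(p)$ is a module over $\DD^{(0,n-p)}=\pp_{a+1-p}$. In particular, it is stable under $h_a$.
\item If $m>2n$, then $r_S=m$ and $K_0=U_0$.
\item If $m<2n$, then $r_S=2n$ and $K_0=U(2n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $2n=2a+1$, part (i) follows from Lemma \ref{Xa}(ii). Part (iii) follows from (i).

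(ii) The algebra $\pp_{a+1-p}\subseteq\pp_{-a}$ preserves $W$. Let $i\ge p$. For $j\ge0$, the bracket $[d_i,d_j]\in\bC d_{i+j}$ kills $U(p)$. For $s\ge a+1-p$, the bracket $[d_i,h_s]\in\bC h_{i+s}$ kills $W$. So $\pp_{a+1-p}$ preserves $U(p)$.

(iv) We have $Y(2n)=U(2n)\ne0$, so it suffices to show that $Y(2a)=0$. Suppose not. As $Y(2a)$ is a $\Vir'_+$-module, $S=\UU(\mh)\,\UU(\Vir'_-)\,Y(2a)$. By Lemma \ref{vir}(i) with $k=2a-1$, the operator $d'_{2a}$, which commutes with $\mh$, is then locally nilpotent on $S$. On the other hand, $U(2a)\ne0$ because $m\le2a$. On this space $d'_{2a}=-\frac1{2\ell}h_a^2$ by Lemma \ref{Xa}(ii). So $d'_{2a}$ maps $U(2a)$ injectively into itself, a contradiction.
\end{proof}

\begin{pro}\label{descent}
Assume that $m<2n$, and let $\max(m,1)\le p\le2n$. Then $U(p)$ is a simple $\DD^{(0,n-p)}$-module, and $S\cong\Ind_{\DD^{(0,n-p)}}^{\DD}U(p)$.
\end{pro}

\begin{proof}
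We use downward induction on $p$. The case $p=2n$ is Lemma \ref{compare}(iv) together with Proposition \ref{high}.

Let $p<2n$. We have $\pp_{a-p}=\pp_{a+1-p}\oplus\bC h_{a-p}$. Take $x=d_p$ and $y=h_{a-p}$. Then $t=[x,y]=(p-a)h_a$ maps $U(p)$ injectively into itself, since $a\notin\bZ$, and $[t,y]$ is a scalar. By Lemma \ref{one}, the natural map
$$
\Ind_{\pp_{a+1-p}}^{\pp_{a-p}}U(p)=\bC[y]\otimes U(p)\longrightarrow U(p+1)
$$
is injective. It is bijective, because $U(p)\ne0$ and $U(p+1)$ is a simple $\pp_{a-p}$-module. The isomorphism for $p$ now follows from the one for $p+1$ by transitivity of induction. As in Proposition \ref{high}, $U(p)$ is simple because $S$ is.
\end{proof}

\begin{theo}\label{thmA}
Let $S$ be a simple restricted $\DD$-module of level $\ell\ne0$.

{\rm Case 1:} $n_S=0$. Then $S\cong U^{\DD}\otimes H^{\DD}$.

{\rm Case 2:} $n_S>0$. There are three subcases.

{\rm Subcase 2.1:} $m_S>2n_S$. Then $S\cong\Ind_{\DD^{(0,-n_S)}}^{\DD}U_0$.

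{\rm Subcase 2.2:} $m_S=2n_S$. Then
$$
S\cong\begin{cases}
K^{\DD},& r_S=-\infty,\\[2pt]
U^{\DD}\otimes K^{\DD},& -1\le r_S\le1,\\[2pt]
\Ind_{\DD^{(0,-n_S)}}^{\DD}K_0,& r_S\ge2.
\end{cases}
$$

{\rm Subcase 2.3:} $m_S<2n_S$. Then
$$
S\cong\begin{cases}
\Ind_{\DD^{(0,-(m_S-n_S))}}^{\DD}U_0,& m_S\ge2,\\[4pt]
\Ind_{\DD^{(0,-(2-n_S))}}^{\DD}U(2),& m_S<2,\ n_S>1,\\[4pt]
\Ind_{\DD^{(0,-1)}}^{\DD}K_0,& m_S<2,\ n_S=1.
\end{cases}
$$
Wherever they appear, $U$ is a simple restricted $\Vir$-module, $H$ and $K$ are simple restricted $\mh$-modules, and the inducing module is simple and restricted.
\end{theo}

\begin{proof}
Case 1 is Proposition \ref{fock}. Subcase 2.1 follows from Lemma \ref{compare}(iii) and Proposition \ref{high}. Subcase 2.2 follows from Propositions \ref{low} and \ref{high}. Subcase 2.3 is Proposition \ref{descent} with $p=\max(m_S,2)$; in its last line $K_0=U(2)$ by Lemma \ref{compare}(iv).
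\end{proof}

\begin{rem}
For $\DD$, the objects $r_S$ and $K_0$ are introduced in \cite{TYZ} when $m_S=2n_S$, with $U_0$ in place of $W$ in the definition of $Y(p)$. In that case $U_0=Y(2n_S)$ by Lemma \ref{compare}(i), so they agree with ours. In the last line of Subcase 2.3, $K_0$ has to be formed inside $W$, as we have done. Indeed, in that case $d_1h_{-1/2}u=\frac12h_{1/2}u\neq0$ for $0\ne u\in U_0$, so no nonzero subspace of $U_0$ is a $\DD^{(0,-1)}$-module.
\end{rem}

\noindent{\small Statement numbers in \cite{LZ}, \cite{MZ} and \cite{TYZ} refer to the arXiv versions.}

\end{document}
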